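# Optimal Rates of Every Order for Interpolation on Wasserstein Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport splines interpolate probability measures by coupling them through optimal transport and then interpolating the coupled points. Their error is known to be $O(\delta^2)$ for Gaussian data on quasi-uniform meshes of size $\delta$. We determine the optimal error for arbitrary measures and every order of smoothness. If the underlying trajectories have $k$ derivatives, a multistep version of transport splines has error $O(R_k\delta^k+\kappa\delta)$, with constants independent of the dimension and of the mesh ratio. Here $R_k$ bounds the $k$th derivative, and $\kappa$ vanishes on fine meshes when the velocity field is a Lipschitz gradient. No method can improve either term. Our method solves only two-marginal transport problems. We also show that the original coupling cannot go beyond order three.

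## 1. Introduction

Many experiments record the distribution of a population at a few times without following its individuals. To reconstruct the distribution at other times, Chewi et al. (2021) introduced *transport splines*: couple consecutive observations optimally, then pass a natural cubic spline through each chain of coupled points. In Euclidean space, a curve with $k$ derivatives can be recovered from samples at spacing $\delta$ with error $O(\delta^k)$. We ask how much of this accuracy survives when the correspondence between samples is lost.

**The problem.** Let $k\ge2$, and let $(X_t^\star)_{t\in[0,1]}$ be a process in $\mathbb R^d$ with $\mathcal C^k$ paths and marginal laws $\mu_t^\star$, such that
$$R_j:=\sup_{t\in[0,1]}\|\partial_t^jX_t^\star\|_{L^2(\mathbb P)}<\infty,\qquad 0\le j\le k.$$
We observe $\mu^\star_{t_i}$ at knots $0=t_0<\dots<t_N=1$. We seek a process $(Y_t)$ with $\mathcal C^2$ paths whose marginals $\mu_t$ equal the observations at the knots and make $\sup_tW_2(\mu_t,\mu_t^\star)$ small.

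**Prior work.** The closest result is Theorem 2 of Chewi et al. (2021). It assumes that the $\mu_t^\star$ are centered non-degenerate Gaussians, that $(X_t^\star)$ is their Lagrangian coupling, and that $\alpha\delta\le t_i-t_{i-1}\le\delta$. If the observed covariances have eigenvalues at least $\lambda_{\min}$ and $\delta<\sqrt{\lambda_{\min}}/(2R_1)$, it gives
$$\sup_tW_2(\mu_t,\mu_t^\star)\le\frac{58}{\alpha^3}R_2\delta^2.\tag{1.1}$$
That paper leaves the extension to general measures open. It also announces higher-order variants based on better velocity estimates; we are not aware that these have appeared.

Variational splines of measures were introduced by Chen, Conforti, and Georgiou (2018) and Benamou, Gallouët, and Vialard (2019). They were developed further by Justiniano, Rumpf, and Erbar (2024) and Friesecke and Matthes (2026). Banerjee et al. (2025) prove that subdivision schemes converge to a limit curve for fixed data. Two works treat the related task of forecasting: Karris et al. (2024) prove first-order accuracy of an Euler scheme under Lipschitz assumptions, and Kim (2026) gives minimax lower bounds for noisy snapshots.

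**Our contributions.** We give an algorithm of every order $k$, with an error bound that holds for all processes as above and all sufficiently fine meshes (Theorem 1). A matching lower bound shows that it is minimax optimal (Theorem 3). For $k=4$ the trajectories are still cubic splines, so the classical fourth-order rate is attained on Wasserstein space.

For the original algorithm, we extend (1.1) to arbitrary measures and meshes. Under the hypotheses of (1.1), our bound replaces $58/\alpha^3$ by $4$ (Theorem 2). Finally, we show that the original coupling has to be changed to obtain an order above three (Proposition 1).

**Notation.** We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the norm of $L^2(\mathbb P)$. We set $\delta_i:=t_i-t_{i-1}$ and $\delta:=\max_i\delta_i$. The constant $C_k$ depends only on $k$ and may change from line to line.

## 2. Background on Optimal Transport

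For measures with finite second moment, $W_2(\mu,\nu)$ is the minimum of $\|U-V\|$ over $U\sim\mu$ and $V\sim\nu$. A minimizing pair is *optimally coupled*. If $\mu$ has a density, then $V=T(U)$, where the *Monge map* $T$ is the unique gradient of a convex function that pushes $\mu$ to $\nu$. We do not assume that densities exist.

An absolutely continuous curve $(\mu_t)$ has a tangent velocity field $v_t$. For almost every $t$, this field lies in the $L^2(\mu_t)$ closure of the gradients of test functions (Ambrosio, Gigli, and Savaré 2008, Chapter 8). A process with $X_t\sim\mu_t$ and $\dot X_t=v_t(X_t)$ is a *Lagrangian coupling*.

We use a quantitative form of tangency that makes sense for any process. Let $\mathcal G_\Lambda$ be the set of $\Lambda$-Lipschitz gradient fields on $\mathbb R^d$, and define
$$\kappa_t(\Lambda):=\inf_{u\in\mathcal G_\Lambda}\|\dot X_t^\star-u(X_t^\star)\|,\qquad\kappa(\Lambda):=\sup_{t\in[0,1]}\kappa_t(\Lambda).$$
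The function $\kappa$ is nonincreasing and is at most $R_1$. It vanishes at $\Lambda$ if $(X_t^\star)$ is the flow of $\Lambda$-Lipschitz gradient fields, whatever the initial measure.

In the Gaussian setting of (1.1), $\dot X_t^\star=V_tX_t^\star$ with $V_t$ symmetric. If $\Sigma_t$ is the covariance, then $R_1^2\ge\operatorname{tr}(V_t\Sigma_tV_t)\ge\lambda_{\min}(\Sigma_t)\|V_t\|_{\rm op}^2$. Hence
$$\kappa_t(\Lambda)=0\quad\text{whenever}\quad\Lambda\ge R_1/\sqrt{\lambda_{\min}(\Sigma_t)}.\tag{2.1}$$

## 3. Multistep Transport Splines

### 3.1 The Algorithm

Like the method of Chewi et al. (2021), ours first couples the data and then interpolates. Its parameters are the order $k$, a stride $K\ge1$, and a number $n\ge0$ of warm-up rounds. Set
$$\sigma:=K\delta,\qquad H:=2k\sigma,$$
and assume $3H\le1$.

The *left stencil* at $t_j$ consists of $k$ knots: start from $t_j$ and move $k-1$ times to the nearest knot that is at least $\sigma$ further left. The *right stencil* is defined symmetrically. Consecutive stencil points are between $\sigma$ and $2\sigma$ apart, so a stencil lies within $H-2\sigma$ of $t_j$. The left stencil exists if $t_j\ge H$, and the right one exists if $t_j\le1-H$.

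For $i=j\pm1$, the operation $\mathrm{STEP}(j\to i)$ defines or overwrites $Y_{t_i}$ as follows. Let $P$ be the polynomial of degree less than $k$ that interpolates $Y$ on the stencil at $t_j$ pointing away from $t_i$. Put
$$Z:=P(t_i)+(t_j-t_i)\dot P(t_i).\tag{3.1}$$
Compute an optimal plan from the law of $Z$ to $\mu^\star_{t_i}$, and draw $Y_{t_i}$ from this plan conditionally on $Z$.

Let $a$ be the first index with $t_a\ge H$, and let $b$ be the first index with $t_b\ge t_a+H$. Then $t_b\le3H$.

**Algorithm 1.**

1. Draw $Y_{t_0},\dots,Y_{t_a}$ with the observed laws, coupling consecutive pairs optimally.
2. Repeat the following two passes $n$ times:
   - run $\mathrm{STEP}(i-1\to i)$ for $i=a+1,\dots,b$;
   - run $\mathrm{STEP}(i+1\to i)$ for $i=a-1,\dots,0$.
3. Run $\mathrm{STEP}(i-1\to i)$ for $i=a+1,\dots,N$.
4. Output the interpolant (3.3) below.

For the last line, let $P_j$ be the polynomial of degree less than $k$ that interpolates $Y$ on the left stencil at $t_j$ if $t_j\ge H$, and on the right stencil otherwise. Define a continuous estimate of the acceleration by
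$$A_t:=\ddot P_{i-1}(t)+\frac{t-t_{i-1}}{\delta_i}\bigl(\ddot P_i(t_i)-\ddot P_{i-1}(t_i)\bigr),\qquad t\in[t_{i-1},t_i].\tag{3.2}$$
The output is
$$Y_t:=F_t+G_t,\qquad F_t:=\int_0^t(t-s)A_s\,ds,\tag{3.3}$$
where $G$ is the natural cubic spline through the points $Y_{t_i}-F_{t_i}$.

The paths of $(Y_t)$ are $\mathcal C^2$ piecewise polynomials. They depend linearly on the values at the knots, and $Y_{t_i}\sim\mu^\star_{t_i}$ for every $i$. If $k\le4$, then $A$ is piecewise linear, so the paths are cubic splines. If $k=2$, then $Z=Y_{t_j}$ and $A=0$, and we recover the original transport spline.

### 3.2 Motivation

Consider a forward step of length $h$. If the tangent field $v_{t_i}$ is a Lipschitz gradient and $h$ is small, then $x\mapsto x-hv_{t_i}(x)$ is the gradient of a strongly convex function. So $X^\star_{t_i}$ is optimally coupled with $X^\star_{t_i}-h\dot X^\star_{t_i}$.

The original algorithm approximates this last point by the previous position, with error $O(h^2)$. Formula (3.1) approximates it to order $k$. Predicting positions before matching them is standard in particle tracking (Ouellette, Xu, and Bodenschatz 2006). Formula (3.1) is also related to backward differentiation formulas, which Matthes and Plazotta (2019) use for metric gradient flows.

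The difficulty is stability. The prediction inherits the errors of earlier matchings, and optimal transport may amplify them by a constant factor. However, $Z-Y_{t_j}$ depends only on $\ddot P$. Spreading the stencil by a factor $K$ therefore reduces the inherited error by a factor of order $K$. For large $K$ each step is a contraction, and the warm-up rounds use this contraction to remove the error made in line 1.

## 4. Approximation Guarantees

From now on we fix
$$B:=(4k)^{k+1},\qquad K:=8B,\qquad c_k:=1/(6kK).$$
Our main result is the following.

**Theorem 1.** *Assume $\delta\le c_k$, and let $\mu_t$ be the law of the output $Y_t$ of Algorithm 1. For every $\Lambda\in[0,c_k/\delta]$,*
$$\sup_{t\in[0,1]}W_2(\mu_t,\mu_t^\star)\le C_k\mathcal E,\qquad\mathcal E:=R_k\delta^k+\kappa(\Lambda)\,\delta+4^{-n}R_2\delta^2.\tag{4.1}$$
*Moreover, if the two processes are coupled so that $Y_0=X_0^\star$, then*
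$$\sup_{t\in[0,1]}\|Y_t-X_t^\star\|\le C_ke^\Lambda\,\mathcal E/\delta.\tag{4.2}$$

For the original algorithm we obtain small explicit constants, with no restriction on the mesh.

**Theorem 2.** *Let $Y_{t_i}\sim\mu^\star_{t_i}$, with consecutive pairs optimally coupled. Let $\mu_t$ be the law at time $t$ of the natural cubic spline through these points. Then*
$$\sup_{t\in[0,1]}W_2(\mu_t,\mu_t^\star)\le4R_2\delta^2+6\delta\max_{0\le i\le N}\kappa_{t_i}\Bigl(\frac1{2\delta}\Bigr).$$

Both theorems are proved in Appendix A. We add several comments.

1. *Gaussian data.* Under the hypotheses of (1.1), the last term of Theorem 2 vanishes by (2.1), leaving $4R_2\delta^2$. For Theorem 1, note that $\sqrt{\lambda_{\min}(\Sigma_t)}=\min_{|e|=1}\|\langle e,X_t^\star\rangle\|$ is $R_1$-Lipschitz in $t$. Hence $\kappa(c_k/\delta)=0$ once $\delta\le c_k\sqrt{\lambda_{\min}}/(2R_1)$.

2. *Cost.* Algorithm 1 solves $N+nb$ two-marginal problems, and it does not need to know $R_k$, $\Lambda$, or $\kappa$. With $n=\lceil(k-2)\log_4(1/\delta)\rceil$, the last term of $\mathcal E$ is at most $R_2\delta^k$. The number of problems is then $O(N\log N)$ on any mesh. It is $N+O(\log N)$ if $\min_i\delta_i\ge\alpha\delta$ for a fixed $\alpha$, since then $b\le6kK/\alpha$.

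3. *Removing the last term.* As $n$ varies, the laws of $(Y_{t_0},\dots,Y_{t_N})$ have fixed marginals, so they are relatively compact in $W_2$. Since (3.3) is linear, applying it to any limit point gives an interpolant with
$$\sup_tW_2(\mu_t,\mu_t^\star)\le C_k\bigl(R_k\delta^k+\kappa(c_k/\delta)\,\delta\bigr).\tag{4.3}$$

4. *Deterministic trajectories.* For uniform point clouds of equal size, every plan can be chosen to be a permutation. If $\mu_0^\star$ has no atoms, $(Y_t)$ can be made a function of $Y_0$ at an arbitrarily small additive cost in (4.1). To see this, partition $\mathbb R^d$ into cubes of diameter $r$. On each cube $Q$, choose a Borel map pushing $\mu_0^\star|_Q$ to the measure $\mathbb P(Y_0\in Q,\ (Y_{t_1},\dots,Y_{t_N})\in\cdot\,)$. The resulting coupling has the same marginals and is within $r$ of the original one in $W_2$.

Because Theorem 1 assumes nothing about the velocity field, it also covers rough fields and inexact data, such as empirical measures.

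**Corollary 1.** *Assume $\delta\le c_k$, and take $\Lambda=c_k/\delta$.*

*(a) Suppose $\dot X_t^\star=v_t(X_t^\star)$, where each $v_t$ is a gradient with $|v_t(x)-v_t(y)|\le M|x-y|^\beta$ and $0<\beta<1$. Then*
$$\kappa(\Lambda)\,\delta\le C_{k,d,\beta}(M\delta)^{1/(1-\beta)}.$$
*In particular, the rate $\delta^k$ persists when $\beta\ge1-1/k$.*

*(b) Suppose $\min_i\delta_i\ge\alpha\delta$, and run Algorithm 1 on measures $\hat\mu_i$ with $W_2(\hat\mu_i,\mu^\star_{t_i})\le\gamma$. Then*
$$\sup_tW_2(\mu_t,\mu_t^\star)\le C_k(\mathcal E+\alpha^{-k}\gamma).$$

## 5. Lower Bounds

Both terms of (4.3) are needed, even for Lagrangian couplings of measures with densities.

**Theorem 3.** *Let $d\ge2$, $t_i=i/N$, and $R,L>0$. In each case below, there are two curves of compactly supported, absolutely continuous measures that agree at every knot and whose Lagrangian couplings satisfy $R_k\le R$.*

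*(a) Both couplings have $\kappa(0)=0$, and the curves are $2R(\delta/\pi)^k$ apart at time $\delta/2$.*

*(b) Both couplings have $\kappa(0)\le R_1\le L$, and the curves are at least $L\delta/5$ apart at time $\delta/2$. Their velocity fields are smooth gradients, bounded by $C_0L$ and $(C_0/\delta)$-Lipschitz, where $C_0$ is universal.*

Any method returns the same answer for both curves, so on one of them its error is at least half their distance. Together with (4.3), this determines the minimax error. For $d\ge2$, $R>0$, $L\ge0$, and a uniform mesh with $\delta\le c_k$,
$$\inf_{\text{methods}}\ \ \sup_{X^\star:\ R_k\le R,\ \kappa(c_k/\delta)\le L}\ \ \sup_tW_2(\mu_t,\mu_t^\star)\ \asymp\ R\delta^k+L\delta,$$
with constants depending only on $k$.

Part (b) also shows that $1/\delta$ is the correct scale for the Lipschitz constant. A bound $C_kR_k\delta^k$ holds for gradient fields with Lipschitz constant $c_k/\delta$, and it fails for every method at $C_0/\delta$. In addition, the fields in (b) have $\beta$-Hölder constant $O(L^{1-\beta}\delta^{-\beta})$. Taking $L$ of order $(M\delta^\beta)^{1/(1-\beta)}$ shows that the rate in Corollary 1(a) is optimal.

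Our last result explains why we changed the coupling as well as the interpolation rule.

**Proposition 1.** *There are $c>0$ and a sequence of uniform meshes with $\delta\to0$, each with a curve $(\mu_t^\star)$ of absolutely continuous measures on $\mathbb R^2$, with the following properties.*

- *The tangent fields are symmetric linear maps. Their norms, and each $R_j$ of the Lagrangian coupling, are bounded along the sequence.*
- *The coupling by successive Monge maps is $(\tilde X_{t_i})_{i=0}^N$, for a process $\tilde X$ whose paths are bounded in each $\mathcal C^j$, uniformly along the sequence.*
- *At the midpoint $t$ of every mesh interval, $W_2(\operatorname{law}(\tilde X_t),\mu_t^\star)\ge c\delta^3$.*

Consider any Euclidean interpolation rule whose error is $o(\delta^3)$ uniformly on bounded subsets of some $\mathcal C^j$. Applied to the successive Monge coupling, it returns $\tilde X_t+o(\delta^3)$. Its Wasserstein error is therefore at least $(c-o(1))\delta^3$. Theorem 3 and Proposition 1 are proved in Appendix B.

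## 6. Open Questions

The stride $K$ in our proof is very large, and we have not optimized it or tested the method numerically. It would be useful to find the smallest stable stride, and to know whether the threshold on $\Lambda\delta$ can be made independent of $k$. The trajectory bound (4.2) loses one power of $\delta$, and we do not claim that it is optimal. Finally, Corollary 1(b) treats noise in the worst case. With independent samples, averaging across snapshots may do better.

## Appendix A. Proof of the Approximation Guarantees

The proof has three parts. We first bound the error of one transport step by the error in the predicted acceleration. Next we convert estimates at the knots into estimates along the whole curve, which already gives Theorem 2. Finally, we show that the errors of successive steps contract.

### A.1 Notation

A *copy* is a process $X$ with the same law as $X^\star$. It is *anchored at $t_j$* if $X_{t_j}=Y_{t_j}$. Since $Y_{t_j}\sim\mu^\star_{t_j}$, such a copy exists on an enlarged probability space: sample from the conditional law of $X^\star$ given its value at $t_j$.

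We apply Taylor's formula pathwise and bound its integral remainder in $L^2(\mathbb P)$ by Minkowski's inequality. For a path $f$, let $\mathsf Lf$ be its piecewise linear interpolant at the knots, and set
$$\Delta_jf:=\frac{f(t_{j+1})-f(t_j)}{\delta_{j+1}}-\frac{f(t_j)-f(t_{j-1})}{\delta_j},\qquad 0<j<N.$$

### A.2 Control of One Step

The first lemma is a version of a known stability argument for optimal transport; see Gigli (2011) and Manole et al. (2024). Theorem 3 of Chewi et al. (2021) plays the same role for Gaussians.

**Lemma 1.** *Let $U,V,Z$ be square-integrable random vectors. Suppose that $U$ and $V$ have the same law and that $(Z,V)$ is optimally coupled. Then, for every $w\in\mathcal G_{1/2}$,*
$$\|V-U\|\le4\|Z-U-w(U)\|.$$

*Proof.* Optimality gives $\|Z-V\|\le\|Z-U\|$. Since $\|U\|=\|V\|$, it follows that $\mathbb E\langle Z,V-U\rangle\ge0$.

Write $\mathrm{id}+w=\nabla\psi$. The function $\psi$ is $\frac12$-strongly convex and has quadratic growth, so
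$$0=\mathbb E[\psi(V)-\psi(U)]\ge\mathbb E\langle U+w(U),V-U\rangle+\tfrac14\|V-U\|^2.$$
The two inequalities give $\frac14\|V-U\|^2\le\mathbb E\langle Z-U-w(U),V-U\rangle$. Now apply Cauchy–Schwarz. $\square$

**Lemma 2.** *Let $i=j\pm1$ and $h=|t_i-t_j|$, and let $X$ be anchored at $t_j$. Let $P$ be a polynomial with square-integrable random coefficients such that $P(t_j)=Y_{t_j}$ and $\|\ddot P(s)-\ddot X_s\|\le\eta$ for $s$ between $t_j$ and $t_i$. If $Y_{t_i}\sim\mu^\star_{t_i}$ is optimally coupled with the variable $Z$ in (3.1), then*
$$\|Y_{t_i}-X_{t_i}\|\le2h^2\eta+4h\,\kappa_{t_i}\Bigl(\frac1{2\delta}\Bigr).$$

*Proof.* The path $f=P-X$ vanishes at $t_j$, so
$$f(t_i)+(t_j-t_i)\dot f(t_i)=-\int_{t_j}^{t_i}(s-t_j)\ddot f(s)\,ds.$$
The right side has norm at most $h^2\eta/2$. Given $u\in\mathcal G_{1/(2\delta)}$, put $w=(t_j-t_i)u\in\mathcal G_{1/2}$. Then
$$\|Z-X_{t_i}-w(X_{t_i})\|\le\tfrac12h^2\eta+h\|\dot X_{t_i}-u(X_{t_i})\|.$$
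Apply Lemma 1 with $U=X_{t_i}$ and $V=Y_{t_i}$, and take the infimum over $u$. $\square$

### A.3 From the Knots to the Curve

**Lemma 3.** *Define $(Y_t)$ by (3.3), for any continuous process $A$. Suppose that for every $j$, every copy $X$ anchored at $t_j$, and every index $i=j\pm1$,*
$$\|Y_{t_i}-X_{t_i}\|\le\rho|t_i-t_j|,\qquad\|A_s-\ddot X_s\|\le\eta\quad\text{for $s$ between $t_j$ and $t_i$}.$$
*If $t_j$ is a knot nearest to $t$ and $X$ is anchored at $t_j$, then*
$$W_2(\mu_t,\mu_t^\star)\le\|Y_t-X_t\|\le\tfrac32\rho\delta+\tfrac58\eta\delta^2.$$

*Proof.* For a $\mathcal C^2$ path $f$, the quantity $\Delta_lf$ is the integral of $\ddot f$ against the hat function of height one at $t_l$. This hat function has integral at most $\delta$. For each interior index $l$, take a copy $X'$ anchored at $t_l$ and write $G=(Y-X')+(X'-F)$. This gives
$$\|\Delta_lG\|\le2\rho+\eta\delta.$$
The left side does not involve the copy, so we may use a different copy for each $l$. Lemma 6 in Appendix C now yields $\|G_t-(\mathsf LG)_t\|\le\rho\delta+\eta\delta^2/2$ for all $t$.

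With $X$ anchored at $t_j$, decompose
$$Y-X=\mathsf L(Y-X)+(G-\mathsf LG)+\bigl((F-X)-\mathsf L(F-X)\bigr).$$
At time $t$, the first term has norm at most $\rho|t-t_j|\le\rho\delta/2$. The last has norm at most $\eta\delta^2/8$, by the remainder formula for linear interpolation. Adding the three bounds proves the lemma. $\square$

*Proof of Theorem 2.* Optimality of a pair is symmetric in its two members. So Lemma 2 applies in both directions, with the constant polynomial $P\equiv Y_{t_j}$ and $\eta=R_2$. The hypotheses of Lemma 3 therefore hold with
$$A=0,\qquad\eta=R_2,\qquad\rho=2R_2\delta+4\max_i\kappa_{t_i}\bigl(1/(2\delta)\bigr).$$
The theorem follows because $3+\frac58\le4$. $\square$

### A.4 Control of the Defects

We now assume the hypotheses of Theorem 1. They imply $3H\le1$ and $\Lambda H\le1/3$. In particular, $e^{\Lambda H}\le2$ and $\Lambda\le1/(2\delta)$.

Fix $\bar\kappa>\kappa(\Lambda)$. For every $u\in\mathcal G_\Lambda$, the function $t\mapsto\|\dot X_t^\star-u(X_t^\star)\|$ is $(R_2+\Lambda R_1)$-Lipschitz. We can therefore choose fields $u_t\in\mathcal G_\Lambda$, piecewise constant in $t$ with finitely many pieces, such that
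$$\|\dot X_t^\star-u_t(X_t^\star)\|\le\bar\kappa\qquad\text{for all }t.$$
Let $\Phi_{s,t}$ be the flow of these fields from time $s$ to time $t$, in either direction. By Grönwall's inequality, $\Phi_{s,t}$ is $e^{\Lambda|t-s|}$-Lipschitz, and every copy satisfies
$$\|X_t-\Phi_{s,t}(X_s)\|\le e^{\Lambda|t-s|}|t-s|\,\bar\kappa.\tag{A.1}$$

Define the *defect* of the $i$th mesh interval to be
$$\frac1{\delta_i}\max\bigl\{\|Y_{t_i}-\Phi_{t_{i-1},t_i}(Y_{t_{i-1}})\|,\ \|Y_{t_{i-1}}-\Phi_{t_i,t_{i-1}}(Y_{t_i})\|\bigr\}.$$
It depends only on the current joint law of $Y_{t_{i-1}}$ and $Y_{t_i}$.

**Lemma 4.** *If $X$ is anchored at $t_j$ and all intervals between $t_j$ and $t_l$ have defect at most $\varepsilon$, then*
$$\|Y_{t_l}-X_{t_l}\|\le e^{\Lambda|t_l-t_j|}\,|t_l-t_j|\,(\varepsilon+\bar\kappa).$$

*Proof.* For $l>j$, write
$$Y_{t_l}-\Phi_{t_j,t_l}(Y_{t_j})=\sum_{i=j+1}^l\Bigl[\Phi_{t_i,t_l}(Y_{t_i})-\Phi_{t_i,t_l}\bigl(\Phi_{t_{i-1},t_i}(Y_{t_{i-1}})\bigr)\Bigr].$$
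The $i$th summand has norm at most $e^{\Lambda(t_l-t_j)}\delta_i\varepsilon$. Sum these bounds and add (A.1). The case $l<j$ is symmetric. $\square$

**Lemma 5.** *Let $X$ be anchored at $t_j$, and let $I=[t_j-H,t_j+H]\cap[0,1]$. Let $P$ be the polynomial of degree less than $k$ that interpolates $Y$ on a stencil contained in $I$. Suppose that all intervals between $t_j$ and the stencil points have defect at most $\varepsilon$. Then*
$$\sup_{s\in I}\|\ddot P(s)-\ddot X_s\|\le\eta(\varepsilon):=\frac{B(\varepsilon+\bar\kappa)}{\sigma}+B^2R_k\sigma^{k-2}.$$

*Proof.* Let $Q$ be the Taylor polynomial of $X$ at $t_j$ of degree $k-1$. On $I$ we have
$$\|X-Q\|\le R_kH^k,\qquad\|\ddot X-\ddot Q\|\le R_kH^{k-2}.$$
By Lemma 4, each stencil point $\tau$ satisfies
$$\|Y_\tau-Q(\tau)\|\le2H(\varepsilon+\bar\kappa)+R_kH^k.$$

Let $\ell_\tau$ be the Lagrange basis polynomials of the stencil, so that $P-Q=\sum_\tau(Y_\tau-Q(\tau))\,\ell_\tau$. If $k=2$, then $\ddot\ell_\tau=0$. Otherwise $\ddot\ell_\tau$ is a sum of $(k-1)(k-2)$ fractions. On $I$, each numerator is a product of $k-3$ factors of size at most $2H=4k\sigma$. Each denominator is a product of $k-1$ factors of size at least $\sigma$. Hence $\sum_\tau|\ddot\ell_\tau|\le(4k)^k\sigma^{-2}$ on $I$, and
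$$\|\ddot P(s)-\ddot X_s\|\le\frac{(4k)^k}{\sigma^2}\bigl(4k\sigma(\varepsilon+\bar\kappa)+R_k(2k\sigma)^k\bigr)+R_k(2k\sigma)^{k-2}\le\eta(\varepsilon).\qquad\square$$

**Proposition 2.** *Set $E:=4B^2K^{k-2}R_k\delta^{k-1}+13\bar\kappa$. After line 3 of Algorithm 1, every interval has defect at most*
$$\varepsilon_*:=2E+4^{1-n}R_2\delta.$$

*Proof.* In the situation of Lemma 2, that lemma and (A.1) give
$$\|Y_{t_i}-\Phi_{t_j,t_i}(Y_{t_j})\|\le2h^2\eta+6h\bar\kappa.$$
The inverse flow $\Phi_{t_i,t_j}$ is $2$-Lipschitz. So the interval between $t_j$ and $t_i$ has defect at most
$$4\delta\eta+12\bar\kappa.\tag{A.2}$$

For line 1, take $P$ constant and $\eta=R_2$. This shows that intervals $1,\dots,a$ start with defect at most $2E+4R_2\delta$.

Next consider a call to STEP whose stencil spans intervals of defect at most $\varepsilon$. By Lemma 5, we may take $\eta=\eta(\varepsilon)$ in (A.2). Since $4B\delta/\sigma=1/2$, the new interval has defect at most
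$$\varepsilon/2+E.\tag{A.3}$$

A forward pass keeps intervals $1,\dots,a$, and a backward pass keeps intervals $a+1,\dots,b$. By the choice of $a$ and $b$, each stencil used in a pass spans only kept intervals and intervals already recomputed in that pass. Suppose that the kept intervals have defect at most $2E+D$, where $D\ge0$. By (A.3) and induction along the pass, every recomputed interval then has defect at most $2E+D/2$.

Each warm-up round therefore divides $D$ by four. After $n$ rounds, intervals $1,\dots,a$ have defect at most $\varepsilon_*$. The final forward pass extends this bound to all intervals. $\square$

### A.5 Proof of the Main Theorem

*Proof of Theorem 1.* Let $X$ be anchored at $t_j$. By Lemma 4 and Proposition 2, the first hypothesis of Lemma 3 holds with $\rho=2(\varepsilon_*+\bar\kappa)$.

For $|l-j|\le1$, the stencil of $P_l$ lies within $\delta+H-2\sigma\le H$ of $t_j$, so Lemma 5 applies to $P_l$. On an interval $[t_{i-1},t_i]$ adjacent to $t_j$, formula (3.2) gives
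$$\|A_s-\ddot X_s\|\le\|\ddot P_{i-1}(s)-\ddot X_s\|+\|\ddot P_i(t_i)-\ddot X_{t_i}\|+\|\ddot P_{i-1}(t_i)-\ddot X_{t_i}\|\le3\eta(\varepsilon_*).$$
This is the second hypothesis of Lemma 3. Thus, whenever $t_j$ is a knot nearest to $t$,
$$\|Y_t-X_t\|\le C_k\bigl(R_k\delta^k+(\varepsilon_*+\bar\kappa)\delta\bigr)\le C_k\bigl(R_k\delta^k+\bar\kappa\delta+4^{-n}R_2\delta^2\bigr).\tag{A.4}$$
Letting $\bar\kappa\downarrow\kappa(\Lambda)$ proves (4.1).

If $X_0^\star=Y_0$, then $X^\star$ is anchored at $t_0$. Lemma 4 then gives $\|Y_{t_j}-X^\star_{t_j}\|\le e^\Lambda(\varepsilon_*+\bar\kappa)$. Applying (A.1) to both $X$ and $X^\star$, we obtain
$$\|X_t-X_t^\star\|\le2e^\Lambda(\varepsilon_*+\bar\kappa)+4\bar\kappa\delta.$$
Adding (A.4) and letting $\bar\kappa\downarrow\kappa(\Lambda)$ proves (4.2). $\square$

### A.6 Rough Fields and Inexact Data

*Proof of Corollary 1.* (a) Mollifying $v_t$ at scale $r$ gives a gradient field that is uniformly within $C_dMr^\beta$ of $v_t$ and is $C_dMr^{\beta-1}$-Lipschitz. Choose $r$ so that this Lipschitz bound equals $c_k/\delta$.

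(b) Enlarge the probability space to carry vectors $\xi_i$ with $X^\star_{t_i}+\xi_i\sim\hat\mu_i$ and $\|\xi_i\|\le\gamma$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ supported in $(-\frac12,\frac12)$ with $\chi(0)=1$, and set
$$\hat X_t:=X_t^\star+\sum_i\chi\Bigl(\frac{t-t_i}{\alpha\delta}\Bigr)\xi_i.$$
The summands have disjoint supports in time. So $\hat X_{t_i}\sim\hat\mu_i$ and $\|\hat X_t-X_t^\star\|\le\gamma$.

Passing from $X^\star$ to $\hat X$ increases $R_j$ by at most $C_k\gamma(\alpha\delta)^{-j}$ for $j\le k$. It increases $\kappa(\Lambda)$ by at most $C_k\gamma/(\alpha\delta)+\Lambda\gamma$. Apply Theorem 1 to $\hat X$ and use the triangle inequality. $\square$

## Appendix B. Details for the Lower Bounds

We identify the first two coordinates of $\mathbb R^d$ with $\mathbb C$. In both subsections, $\zeta$ is uniform on the $m$th roots of unity, where $m$ is large.

### B.1 Theorem 3

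(a) Let $\xi$ be uniform on a ball, and take the two processes
$$\xi\pm R(\delta/\pi)^k\sin(\pi t/\delta)\,e_1.$$
Their velocity fields are constant in space, they have $R_k\le R$, and they agree at the knots. At time $\delta/2$, their laws differ by a translation of length $2R(\delta/\pi)^k$.

(b) We use the stroboscopic effect, in which a turning wheel appears to stand still. Set $\omega=2\pi/(m\delta)$ and $r=L/\omega$. Let $\xi$ be independent of $\zeta$ and uniform on the centered ball of radius $L\delta/20$. Define
$$X_t=re^{\mathrm i\omega t}\zeta+\xi,\qquad X_t'=r\zeta+\xi.$$
These processes have the same law at every knot. The second is stationary. The first has $R_1=L$ and $R_k=L\omega^{k-1}$, which is at most $R$ for large $m$.

At time $\delta/2$, the two sets of ball centers are at distance $2r\sin(\pi/(2m))\ge L\delta/\pi$. The supports are therefore at distance at least $(1/\pi-1/10)L\delta\ge L\delta/5$, and so are the laws in $W_2$.

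It remains to exhibit the velocity field of $X$. Its $m$ centers $z_l(t)$ are at mutual distances at least $2r\sin(\pi/m)\ge2L\delta/\pi$. Fix a smooth radial cutoff $\chi$ that equals $1$ on the ball of radius $1/10$ and is supported in the ball of radius $3/10$. Put
$$\psi_t(x)=\sum_{l=1}^m\chi\Bigl(\frac{x-z_l(t)}{L\delta}\Bigr)\langle\dot z_l(t),x-z_l(t)\rangle.$$
The summands have disjoint supports because $3/10<1/\pi$. Hence $\dot X_t=\nabla\psi_t(X_t)$ with $\psi_t\in\mathcal C_c^\infty$, so $X$ is a Lagrangian coupling. By scaling, $|\nabla\psi_t|\le C_0L$ and $\|\nabla^2\psi_t\|_{\rm op}\le C_0/\delta$. $\square$

### B.2 Proposition 1

Write $[p,q]$ for the real-linear map $w\mapsto pw+q\bar w$ on $\mathbb C$. Its transpose is $[\bar p,q]$, so it is symmetric exactly when $p$ is real. If $|p|>|q|$, its singular values are $|p|\pm|q|$. For invertible $\Gamma$, the map $\Gamma'\Gamma^{-1}$ is symmetric exactly when $\Gamma^\top\Gamma'$ is. Therefore, for $|p|>|q|$,
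$$[p',q']\,[p,q]^{-1}\text{ is symmetric}\iff\bar pp'+q\overline{q'}\in\mathbb R.\tag{B.1}$$

*The mesh.* Put $\varphi=2\pi/m$. Uniformly for $\theta\in[\varphi^{1/3},2\varphi^{1/3}]$,
$$2\sin(\theta-\varphi)-\sin(2\theta+\varphi)=\theta^3-3\varphi+O(\varphi^{5/3}).$$
For large $m$ this expression changes sign on the interval, so we can choose $\theta$ at which it vanishes. Set $N=\lceil1/\theta\rceil$, $\delta=1/N$, and $\lambda=\theta/\delta\in[1,2]$. Then $\varphi\asymp\delta^3$.

*The curve.* Let $\xi$ be independent of $\zeta$ and uniform on the centered disc of radius $m^{-2}$. Put $U=\zeta(1+\xi)$, and define
$$\Gamma_t=[\sqrt2e^{\mathrm i\lambda t},e^{2\mathrm i\lambda t}],\qquad X_t^\star=\Gamma_tU.$$
For the velocity field $\dot\Gamma_t\Gamma_t^{-1}$, the quantity in (B.1) equals $2\mathrm i\lambda-2\mathrm i\lambda=0$. This field is thus symmetric, and $X^\star$ is a Lagrangian coupling. The norm of the field and each $R_j$ are bounded independently of $m$.

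*The Monge coupling.* Define
$$\tilde X_t:=\Gamma_t(e^{-\mathrm i\varphi t/\delta}U)=\tilde\Gamma_tU,\qquad\tilde\Gamma_t=[\sqrt2e^{\mathrm i(\theta-\varphi)t/\delta},e^{\mathrm i(2\theta+\varphi)t/\delta}].$$
Its paths are bounded in each $\mathcal C^j$ independently of $m$. The law of $U$ is invariant under rotation by $\varphi$, so $\tilde X_{t_i}\sim\mu^\star_{t_i}$.

For the map $\tilde\Gamma_{t+\delta}\tilde\Gamma_t^{-1}$, the quantity in (B.1) is $2e^{\mathrm i(\theta-\varphi)}+e^{-\mathrm i(2\theta+\varphi)}$. This is real by the choice of $\theta$, so the map is symmetric. It equals $\mathrm{id}+O(\delta)$, so it is positive definite for large $m$. At $t=t_i$ it is therefore the Monge map from $\mu^\star_{t_i}$ to $\mu^\star_{t_{i+1}}$.

*The error.* At a midpoint $t$, the variable $\tilde X_t$ has the law of $\Gamma_t(e^{-\mathrm i\pi/m}U)$. The supports of $U$ and $e^{-\mathrm i\pi/m}U$ are at distance at least $2/m-2/m^2\ge1/m$. The least singular value of $\Gamma_t$ is $\sqrt2-1$, so
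$$W_2(\operatorname{law}(\tilde X_t),\mu_t^\star)\ge(\sqrt2-1)/m\ge c\delta^3.\qquad\square$$

## Appendix C. Natural Cubic Splines

The next estimate follows from the classical diagonal dominance of the equations for the slopes of a cubic spline (de Boor 2001). We include the proof because we need it for random data and with no condition on the mesh ratio.

**Lemma 6.** *Let $G$ be a natural cubic spline with square-integrable values at the knots. Let $D\ge0$, and suppose $\|\Delta_jG\|\le D$ for $0<j<N$. Then $\|G_t-(\mathsf LG)_t\|\le D\delta/2$ for all $t$.*

*Proof.* Let $s_j$ be the slope of $\mathsf LG$ on $[t_{j-1},t_j]$. Put $q_j=\dot G_{t_{j-1}}-s_j$ and $p_j=\dot G_{t_j}-s_j$. On this interval, with $x=(t-t_{j-1})/\delta_j$,
$$G_t-(\mathsf LG)_t=\delta_j\,x(1-x)\bigl((1-x)q_j-xp_j\bigr).\tag{C.1}$$
Continuity of $\dot G$ and $\ddot G$ at an interior knot $t_j$ gives
$$p_j-q_{j+1}=\Delta_jG,\qquad\frac{2p_j+q_j}{\delta_j}+\frac{2q_{j+1}+p_{j+1}}{\delta_{j+1}}=0.$$
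With $\lambda=\delta_{j+1}/(\delta_j+\delta_{j+1})$, these equations become
$$\begin{aligned}2p_j&=2(1-\lambda)\Delta_jG-\lambda q_j-(1-\lambda)p_{j+1},\\2q_{j+1}&=-2\lambda\Delta_jG-\lambda q_j-(1-\lambda)p_{j+1}.\end{aligned}$$
The natural boundary conditions are $2q_1=-p_1$ and $2p_N=-q_N$.

Let $S$ be the largest of the norms $\|p_j\|$ and $\|q_j\|$. The equations above give $2S\le2D+S$, so $S\le2D$. By (C.1), $\|G_t-(\mathsf LG)_t\|\le S\delta/4\le D\delta/2$. $\square$
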